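\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\QMF}{\operatorname{QMF}}
\newcommand{\QMC}{\operatorname{QMC}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\MEE}{\operatorname{MEE}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
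\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Exact Quantum Max-flow/Min-cut at Large Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The maximal rank of a tensor network, its quantum max-flow, can be smaller than its quantum min-cut. Cui, Freedman, Sattath, Stong and Minton proved equality when all capacities are powers of one integer, and asked whether the gap always disappears once every capacity is multiplied by a large integer $n$. Exact equality was known for sufficiently divisible $n$. We prove it for every $n$ beyond an explicit threshold, and we prove the corresponding statement for entanglement entropy.

We also treat networks in which vertices of the same type must carry the same tensor. Here we show that every network attains its min-cut for infinitely many bond dimensions, as Hastings conjectured. In both settings the ratio of max-flow to min-cut tends to $1$ at a polynomial rate in the smallest capacity, uniformly in all the other capacities.
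\end{abstract}

\maketitle

\section{Introduction}

A classical network can carry exactly as much as its narrowest cut allows \cite{EFS,FF}. For a tensor network the quantity carried is the rank of a linear map, and a cut allows the product of the dimensions (capacities) of its edges. Dimensions are integers and cannot be factored at will, so arithmetic may keep a tensor network below the bound set by its cuts. This paper shows how to remove that obstruction when the dimensions are large.

The problem goes back to Calegari, Freedman and Walker \cite{CFW}. Cui, Freedman, Sattath, Stong and Minton \cite{CFSSM} formulated it in two versions, for a graph $G$ with capacities $c$. In Version I the tensors at the vertices are independent, and the maximal rank is denoted $\QMF(G,c)$. In Version II the edges at each vertex come with an ordering $L$, vertices with the same sequence of capacities receive the same tensor, and the maximal rank is denoted $\QMF(G,c,L)$. Both are at most the quantum min-cut $\QMC(G,c)$. The main theorem of \cite{CFSSM} gives equality in Version I when all capacities are powers of one integer. The same paper shows that equality can fail for other capacities, and that in Version II it can fail even when all capacities are $2$.

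For Version I, \cite{CFSSM} closes with the conjecture that the gap disappears for the capacities $nc$ as $n\to\infty$. Yu \cite{Yu} proved that $\QMF(G,nc)=\QMC(G,nc)$ for all large multiples $n$ of an integer depending on the network, and deduced that the ratio of the two sides tends to $1$. For the remaining $n$, for instance for large primes, this still allows an unbounded difference.

For Version II with all capacities equal to $N$, Hastings \cite{Has} proved that the ratio is $1-o(1)$, and remarked that his moment method extends to unequal capacities. Gesmundo, Landsberg and Walter \cite{GLW} showed that equality fails on a $4$-cycle for every $N\equiv2,3\pmod 4$. What remained was Hastings' weaker conjecture that every network attains equality for some $N>1$, and hence for infinitely many (see \cite[Remark 1.4]{GLW}). It is verified in \cite{GLW} for a family of cycles.

We prove both conjectures, together with a uniform estimate.

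\begin{thm}[Main Result]\label{thm:main}
Let $G$ be a finite graph with inputs and outputs.
\begin{enumerate}
\item For all capacities $c$ and all integers $n\geq(\prod_e c_e)^3$,
\[\QMF(G,nc)=\QMC(G,nc).\]
\item There is $m_0=m_0(G)$ with the following property. If $m\geq m_0$ and $d\geq 1$ are integers and every capacity is a power of $d^{2m}$, then for every ordering $L$,
\[\QMF(G,c,L)=\QMC(G,c).\]
\item There are $K,\delta>0$, depending only on $G$, such that for all $c$ and $L$,
\[\QMF(G,c)\geq\QMF(G,c,L)\geq\bigl(1-Kc_{\min}^{-\delta}\bigr)\QMC(G,c),\]
where $c_{\min}$ is the smallest capacity.
\end{enumerate}
\end{thm}

The theorem of \cite{CFSSM} is the case $c\equiv1$ of (1), after edges are split into parallel edges. The shape of each statement is forced. The threshold in (1) must grow like a power of $\prod_e c_e$, the exponent $2m$ in (2) cannot be replaced by an odd one, and the error in (3) cannot in general be smaller than a power of $c_{\min}$ (Example \ref{eg:bridge} and Remark \ref{rem:even}).

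The proof of (1) starts from Yu's method of routing a rational flow one prime at a time, using edges in both directions. The new step is to split $n$ \emph{additively} into a highly divisible part and a bounded remainder, separately along each path of a classical maximum flow. The remainder is routed wastefully, but the waste is bounded and occurs only on edges with room to spare. For (2) and (3) we build tensors from linear network codes in which all vertices of one type follow the same rule. Connections between network coding and the quantum problem appear in \cite{KLNR,CJYZ}. What we add is that such codes still reach the min-cut, which we deduce from a Hall-type lemma for partial permutation matrices.

\medskip
\noindent\textbf{Structure.} Section \ref{sec:flows} fixes notation and recalls what we use from \cite{CFSSM}. Section \ref{sec:first} proves (1) and gives examples. Section \ref{sec:second} proves (2) and (3). Section \ref{sec:entropy} strengthens (1) from rank to entanglement entropy. Three technical lemmas are proved in Appendix \ref{sec:proofs}.

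\section{Classical flows and tensor networks}\label{sec:flows}

Let $G$ be a finite undirected graph, possibly with loops and parallel edges. It has edges $E$, vertices $V$, and open ends divided into inputs $S$ and outputs $T$. Open ends have degree $1$ and are not counted as vertices. A \emph{cut} $C$ is the set of edges between the two parts of a partition $\bar S\sqcup\bar T$ of $V\sqcup S\sqcup T$ with $S\subset\bar S$ and $T\subset\bar T$. For weights $w:E\to\R_{\geq0}$ and capacities $c:E\to\Z_{\geq1}$, put
\[\MC(G,w)=\min_C\sum_{e\in C}w_e,\qquad \QMC(G,c)=\min_C\prod_{e\in C}c_e.\]

The classical theorem \cite{EFS,FF} says that the largest value of a flow from $S$ to $T$ bounded by $w$ is $\MC(G,w)$. A maximum flow saturates every edge of a minimum cut, in the direction from $\bar S$ to $\bar T$, and can be taken integral if $w$ is. Every flow is a sum of at most $|E|$ flows along cycles and along paths between open ends, each following the direction of the given flow. These can be taken integral if the flow is. Paths never repeat a vertex.

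An assignment $\T$ puts at each vertex a tensor with one index in $\C^{c_e}$ for each incident edge end. Contraction gives a vector $\alpha(G,c;\T)\in V_S\otimes V_T$, where $V_S$ and $V_T$ are the tensor products of the spaces at the inputs and at the outputs. Its \emph{rank} is its Schmidt rank, which is the rank of the corresponding map $V_S\to V_T$. We call it \emph{flat} if its nonzero Schmidt coefficients are all equal.

\begin{definition}
$\QMF(G,c)$ is the largest rank of $\alpha(G,c;\T)$. Given an ordering $L$ of the edge ends at each vertex, the \emph{valence type} of a vertex is its sequence of capacities. $\QMF(G,c,L)$ is the largest rank over assignments in which the tensor at a vertex depends only on its valence type.
\end{definition}

\begin{thm}[{\cite[Corollary 3.7, Theorems 3.8 and 5.2]{CFSSM}}]\label{thm:source}
We always have $\QMF(G,c)\leq\QMC(G,c)$. If all capacities are powers of one integer, then equality holds and is attained by a flat vector.
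\end{thm}

We will use three elementary facts. First, padding tensors with zeros shows that $\QMF(G,c)$ is nondecreasing in each $c_e$. Second, taking tensor products of assignments gives $\QMF(G,c'c'')\geq\QMF(G,c')\QMF(G,c'')$. Third, the assignments of maximal rank form a nonempty Zariski open set \cite[Proposition 3.9]{CFSSM}, so finitely many conditions of this kind can be met simultaneously.

\section{Equality at large capacity: Version I}\label{sec:first}

\begin{definition}
A \emph{rational flow} is an orientation of the edges together with a function $F:E\to\Q_{>0}$ such that, at each vertex, the product over the incoming edges equals the product over the outgoing edges. Reversing an edge and inverting its value gives the same flow. The \emph{value} $|F|$ is the product over any cut oriented from $\bar S$ to $\bar T$. The \emph{height} of a fraction $a/b$ in lowest terms is $\hgt(a/b)=ab$.
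\end{definition}

An edge can carry the flow $a/b$ by sending dimension $a$ forward and dimension $b$ backward. The following lemma is a form of this idea, which is due to Yu \cite{Yu}.

\begin{lem}\label{lem:height}
If $F$ is a rational flow with $\hgt(F_e)\leq c_e$ for all $e$, then $\QMF(G,c)\geq|F|$.
\end{lem}

\begin{proof}
Let $\nu_p$ be the $p$-adic valuation, and put $c^{(p)}_e=p^{|\nu_p(F_e)|}$. For the capacities $c^{(p)}$, every cut has product at least $p^{\nu_p(|F|)}$. Hence $\QMF(G,c^{(p)})\geq p^{\nu_p(|F|)}$ by Theorem \ref{thm:source}. Now take the tensor product over $p$, and note that $\prod_pc^{(p)}_e=\hgt(F_e)\leq c_e$.
\end{proof}

The next lemma adds capacities along a single path. The edges off the path are shared by the two summands at no extra cost.

\begin{lem}\label{lem:add}
Let $P$ be a path from $S$ to $T$, and let $c',c''$ be capacities which agree off $P$. Put $c=c'+c''$ on $P$ and $c=c'$ off $P$. Then
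\[\QMF(G,c)\geq\QMF(G,c')+\QMF(G,c'').\]
\end{lem}

\begin{proof}
Consider the vector space of pairs $(\T',\T'')$ of assignments for $c'$ and $c''$ which agree at the vertices off $P$. It projects onto both spaces of assignments, so a generic pair has maximal rank for both. Split each edge space on $P$ as $\C^{c'_e}\oplus\C^{c''_e}$. At a vertex $v$ of $P$, use $\T'_v$ if both indices on $P$ lie in the first summand, $\T''_v$ if both lie in the second, and $0$ otherwise. Use the common tensors elsewhere. In a nonzero term of the contraction, all edges of $P$ then lie in the same summand. Since $P$ contains an input edge and an output edge, the resulting linear map is the direct sum of the two original maps.
\end{proof}

From now on write $\Pi=\prod_ec_e$. For large $n$, a maximum flow for $nc$ consists of disjoint paths carrying $n$ each, corrected by a rational flow of bounded height. This is an effective form of a decomposition used in \cite{Yu}. The proof is in Appendix \ref{app:flow}.

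\begin{lem}\label{lem:flow}
Let $n>\Pi$, let $C$ be a cut attaining $\QMC(G,nc)$, and let $k=|C|$. There are a rational flow $g$, with $g_e=a_e/b_e$ in lowest terms, and edge disjoint directed paths $P_1,\dots,P_k$ from $S$ to $T$ such that:
\begin{enumerate}
\item $a_eb_e$ divides $\Pi$ for every edge $e$;
\item $g_e\leq c_e$ for every edge $e$ on one of the paths;
\item every $e\in C$ is directed from $\bar S$ to $\bar T$ and has $g_e=c_e$.
\end{enumerate}
In particular, each path contains exactly one edge of $C$, and $\QMC(G,nc)=|g|\,n^k$.
\end{lem}

\begin{thm}\label{thm:first}
$\QMF(G,nc)=\QMC(G,nc)$ for every integer $n\geq\Pi^3$.
\end{thm}

\begin{proof}
If $\Pi=1$, apply Theorem \ref{thm:source}. Otherwise $n>\Pi$, and we take $g$ and $P_1,\dots,P_k$ from Lemma \ref{lem:flow}. Write $n=n_0+n_1$, where $1\leq n_0\leq\Pi$ and $n_1$ is a positive multiple of $\Pi$. For $\eps\in\{0,1\}^k$ define integer capacities
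\[
c^\eps_e=\begin{cases}
n_0a_eb_e&\text{if $e\in P_j$ and $\eps_j=0$,}\\
n_1g_e&\text{if $e\in P_j$ and $\eps_j=1$,}\\
a_eb_e&\text{if $e$ is on none of the paths.}
\end{cases}
\]
Multiplying $g$ by $n_{\eps_j}$ along each $P_j$ gives a rational flow whose height on $e$ is at most $c^\eps_e$. By Lemma \ref{lem:height},
\[\QMF(G,c^\eps)\geq|g|\prod_jn_{\eps_j}.\]
Apply Lemma \ref{lem:add} along $P_1$ to the pairs $\eps$ which differ in the first coordinate, then along $P_2$, and so on. This gives
\[\QMF(G,c^*)\geq|g|(n_0+n_1)^k=\QMC(G,nc),\]
where $c^*_e=n_0a_eb_e+n_1g_e$ on the paths and $c^*_e=a_eb_e$ elsewhere.

It remains to check that $c^*_e\leq nc_e$. Off the paths, $c^*_e\leq\Pi\leq n$. If $e$ is on a path and $b_e=1$, then $c^*_e=ng_e\leq nc_e$. If $e$ is on a path and $b_e>1$, then $g_e$ is not an integer, so $g_e\leq c_e-1/b_e$ and
\begin{equation}\label{eq:slack}
c^*_e\leq n_0\Pi+nc_e-n/\Pi\leq nc_e.
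\end{equation}
The reverse inequality $\QMF\leq\QMC$ is part of Theorem \ref{thm:source}.
\end{proof}

Replacing edges by parallel edges, we also get equality for the capacities $c_en^{u_e}$ and all large $n$, where the $u_e$ are any positive integers. The next example marks the limits of such statements.

\begin{example}\label{eg:bridge}
Join two vertices by an edge of capacity $w\geq2$. Give the first vertex inputs of total dimension $a$ and outputs of total dimension $b$. Give the second inputs of total dimension $b$ and outputs of total dimension $a$. Suppose that $r=aw-b$ and $s=a-wr$ are both positive. Then $\QMC=ab$, while $\QMF=ab-rs$ by a result of Gesmundo, Lysikov and Steffan \cite[Corollary 1.2]{GLS}. We use three instances, in which a product stands for parallel open edges.
\begin{enumerate}
\item Take $w=n$, $a=Mn$ and $b=((M-1)n)\cdot n$. These are capacities $nc$ with $\Pi<M^4$. Here $r=n^2$ and $s=n(M-n^2)$, so equality fails for $2\leq n<\sqrt M$. Thus the exponent $3$ in Theorem \ref{thm:first} cannot be lowered below $1/8$.
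\item Take $w=n+1$, $a=(n+2)\cdot(n+6)$ and $b=n\cdot(n+4)\cdot(n+5)$. Here $r=12$ and $s=n(n-4)$, so equality fails for all $n>4$. Thus adding a large constant to all capacities need not close the gap.
\item Take single open edges with $a=2w$ and $b=2w^2-1$. Here $r=1$ and $s=w=c_{\min}$, so $\QMF/\QMC<1-\frac14c_{\min}^{-2}$.
\end{enumerate}
\end{example}

For arbitrary large capacities the relative gap is nevertheless small.

\begin{prop}\label{prop:uniform}
Let $r=|E|$, and let $q$ be a positive integer with $q^{r(r+3)}\leq c_{\min}$. Then $\QMF(G,c)\geq(1-r/q)\QMC(G,c)$.
\end{prop}

\begin{proof}
Decompose a maximum flow for the weights $\log c$. This gives at most $r$ consistently directed paths $P_i$ from $S$ to $T$ and real numbers $x_i\geq1$ with $\prod_ix_i=\QMC(G,c)$ and $\prod_{i:\,e\in P_i}x_i\leq c_e$. Call $P_i$ \emph{large} if $x_i\geq q^{r+1}$. Put $y_i=q^r\lfloor x_i/q^r\rfloor$ if $P_i$ is large, and $y_i=\lfloor qx_i\rfloor/q$ otherwise. In both cases $(1-1/q)x_i\leq y_i\leq x_i$.

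Consider the rational flow $F_e=\prod_{i:\,e\in P_i}y_i$. If a large path uses $e$, then $F_e$ is an integer, so $\hgt(F_e)=F_e\leq c_e$. Otherwise each factor has height at most $q^{r+3}$, so $\hgt(F_e)\leq q^{r(r+3)}\leq c_e$. Lemma \ref{lem:height} gives $\QMF(G,c)\geq\prod_iy_i\geq(1-r/q)\QMC(G,c)$.
\end{proof}

\section{Equality at large capacity: Version II}\label{sec:second}

Routing along paths asks different vertices to do different things, which Version II does not allow. We replace it by linear coding. The algebraic input is the following known result on noncommutative rank.

\begin{thm}[{\cite[Theorem 1]{FR}, \cite[Theorem 1.8]{DM}}]\label{thm:nc}
Let $Q_0,\dots,Q_r$ be $n\times n$ matrices over an algebraically closed field $\F$ of any characteristic. Suppose that $\dim\sum_iQ_iU\geq\dim U$ for every subspace $U\subset\F^n$. Then for every $m\geq n$ there are $m\times m$ matrices $Y_i$ over $\F$ such that $\sum_iQ_i\otimes Y_i$ is invertible.
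\end{thm}

A \emph{partial permutation matrix} is a $0/1$ matrix with at most one $1$ in each row and in each column. The following lemma is proved in Appendix \ref{app:hall}.

\begin{lem}\label{lem:hall}
Let $Q_0,\dots,Q_r$ be $n\times n$ partial permutation matrices. Suppose there is a permutation $\pi$ such that, for each $j$, some $Q_i$ has a $1$ in position $(\pi(j),j)$. Then over any field, $\dim\sum_iQ_iU\geq\dim U$ for every subspace $U$.
\end{lem}

Fix an ordering $L$ and weights $w:E\to\Z_{\geq0}$, and put $k=\MC(G,w)$. Replace each edge $e$ by $w_e$ numbered arcs in each direction. Let $D$ be the set of arcs and let $\ell=|D|=2\sum_ew_e$. Let $S^+,T^+$ be the sets of arcs leaving $S,T$, and let $S^-,T^-$ be the sets of arcs entering them.

The \emph{$w$-type} of a vertex $v$ is the sequence $A=(A_1,A_2,\dots)$ of weights at $v$ in the order $L$. A \emph{slot} of $A$ is a pair $\sigma=(i,s)$ with $1\leq s\leq A_i$. It names the $s$-th arc $\inn(v,\sigma)$ entering $v$ at the $i$-th edge end, and the $s$-th arc $\out(v,\sigma)$ leaving $v$ there.

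A \emph{code of size $m$} over a field $\F$ is a family $X$ of $m\times m$ matrices $X_\kappa$, indexed by triples $\kappa=(A,\tau,\sigma)$ of a $w$-type and two of its slots. A \emph{configuration} is a vector $z\in(\F^m)^D$ such that
\begin{equation}\label{eq:rule}
z_{\out(v,\tau)}=\sum_\sigma X_{A,\tau,\sigma}\,z_{\inn(v,\sigma)}
\end{equation}
for every vertex $v$, of $w$-type $A$ say, and every slot $\tau$. Following the transfer matrix description of network codes \cite{KM}, put
\[
H=\Id-\sum_\kappa Q_\kappa\otimes X_\kappa,\qquad
Q_{A,\tau,\sigma}=\sum_{v\text{ of $w$-type }A}\ket{\out(v,\tau)}\bra{\inn(v,\sigma)}.
\]
Each $Q_\kappa$ is a partial permutation matrix, because an arc has only one head and one tail. A vector $z$ is a configuration exactly when $Hz$ vanishes outside $S^+\cup T^+$, and on $S^+\cup T^+$ the vectors $Hz$ and $z$ always agree. So if $H$ is invertible, each choice of $x=z|_{S^+}$ and $y=z|_{T^+}$ extends to exactly one configuration. In that case
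\[z|_{S^-}=\rho x+\theta'y,\qquad z|_{T^-}=\theta x+\rho'y,\]
where $\rho,\rho',\theta,\theta'$ are blocks of $H^{-1}$.

\begin{definition}
A code of size $m$ is \emph{optimal} if $H$ is invertible and both $\theta$ and $\theta'$ have rank at least $mk$.
\end{definition}

\begin{prop}\label{prop:code}
For every prime $p$ and every $m\geq\ell$ there is a nonzero polynomial $\Delta$ over $\F_p$ in the entries of $X$, of degree at most $3\ell m$, such that every code of size $m$ in characteristic $p$ with $\Delta(X)\neq0$ is optimal.
\end{prop}

\begin{proof}
The polynomial $\det H$ is nonzero, since it equals $1$ at $X=0$.

Choose $k$ arc disjoint directed paths from $S$ to $T$. Let $I\subset S^+$ be the set of their first arcs and $J\subset T^-$ the set of their last arcs. Let $H'$ be the submatrix of $H$ with block rows $D\setminus I$ and block columns $D\setminus J$. By Jacobi's identity for complementary minors, the minor of $H^{-1}$ with block rows $J$ and block columns $I$ equals $\pm\det H'/\det H$. This is a minor of $\theta$ of size $mk$.

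We claim that $\det H'$ is a nonzero polynomial. We have
\[H'=Q'_0\otimes\Id-\sum_\kappa Q'_\kappa\otimes X_\kappa,\]
where $Q'_0$ and $Q'_\kappa$ are the corresponding submatrices of the $D\times D$ identity and of $Q_\kappa$. They are partial permutation matrices. Define a bijection $\pi:D\setminus J\to D\setminus I$ by sending each arc on one of the paths to the next arc of that path, and fixing all other arcs. In position $(\pi(\gamma),\gamma)$, some $Q'_\kappa$ has a $1$ if $\gamma$ is on a path, and $Q'_0$ has a $1$ otherwise. By Lemma \ref{lem:hall} and Theorem \ref{thm:nc}, the matrix $Q'_0\otimes Y_0+\sum_\kappa Q'_\kappa\otimes Y_\kappa$ is invertible for some $m\times m$ matrices over $\overline{\F}_p$. It is then invertible for generic ones, so we may take $Y_0$ invertible. Setting $X_\kappa=-Y_\kappa Y_0^{-1}$ proves the claim.

Exchanging $S$ and $T$ gives in the same way a matrix $H''$ for $\theta'$. Take $\Delta=\det H\det H'\det H''$.
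\end{proof}

We now turn a code over $\F_p$ with invertible $H$ into tensors. Put $N=p^{2m}$ and give $e$ the capacity $N^{w_e}$. At each end of $e$, label the basis by the pairs $\ket{u,u'}$ with $u,u'\in(\F_p^m)^{w_e}$, read as the values leaving and entering that end. At $v$, take the tensor which is $1$ on the labels satisfying \eqref{eq:rule} and $0$ on the others.

What leaves one end of an edge enters the other, so we would like to contract each edge with the swap $\Omega\ket{u,u'}=\ket{u',u}$ in place of the identity. The matrix $R=\frac12(\Id+\Omega)+\frac i2(\Id-\Omega)$ is symmetric and unitary, and $R^2=\Omega$. Applying $R$ to every index of every tensor therefore inserts $\Omega$ on each internal edge, and changes the open edges only by unitaries. The tensors obtained depend only on the $w$-type.

Up to unitaries on $V_S$ and $V_T$, the contraction is now the sum of the boundary labels of all configurations, namely $\sum_{x,y}\ket{x,\rho x+\theta'y}_S\ket{y,\theta x+\rho'y}_T$. Subtracting $\rho x$ on the input side and $\rho'y$ on the output side only permutes the two bases. So, up to such unitaries,
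\begin{equation}\label{eq:state}
\alpha=\sum_{x,y}\ket{x,\theta'y}_S\,\ket{y,\theta x}_T.
\end{equation}
This is the tensor product of $\sum_x\ket x\ket{\theta x}$ and $\sum_y\ket{\theta'y}\ket y$. The nonempty fibres of a linear map all have the same size, so $\alpha$ is flat of rank $p^{\rk\theta+\rk\theta'}$. For an optimal code the rank is at least $N^k=\QMC(G,N^w)$, and hence equal to it.

To make all constants depend on $G$ alone, we reduce to finitely many weights.

\begin{lem}\label{lem:cone}
There is a finite set $\W=\W(G)$ of functions $E\to\Z_{\geq0}$ with the following property. If $C$ is a minimum cut for $u:E\to\R_{\geq0}$, then $u=\sum_{w\in\W}\lambda_ww$ with $\lambda_w\geq0$, where each $w$ with $\lambda_w>0$ has $C$ as a minimum cut and satisfies $w_e=w_{e'}$ whenever $u_e=u_{e'}$. If $u$ is integral, the $\lambda_w$ can be taken to be integers.
\end{lem}

\begin{proof}
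Fix a cut $C$ and a partition of $E$. The nonnegative weights which are constant on each part and have $C$ as a minimum cut form a rational polyhedral cone. By Gordan's lemma, its integer points form a finitely generated monoid, whose generators also generate the cone. Let $\W$ be the union of these generating sets over all cuts and partitions.
\end{proof}

\begin{thm}\label{thm:second}
There is $m_0=m_0(G)$ such that, whenever $m\geq m_0$ and all capacities are powers of $d^{2m}$ for an integer $d\geq1$, we have $\QMF(G,c,L)=\QMC(G,c)$ for every $L$. The maximum is attained by a flat vector.
\end{thm}

\begin{proof}
Choose an integer $s\geq1$ such that $s\geq\ell$, $2^s>3\ell s$ and $2^{s+1}>3\ell(s+1)$ for all the values of $\ell$ arising from $w\in\W$. Put $m_0=s^2(s+1)^2$.

Let $p$ be any prime, $w\in\W$ and $t\in\{s,s+1\}$. The field $\F_{p^t}$ has more than $3\ell t$ elements, so Proposition \ref{prop:code} gives an optimal code of size $t$ over it. Regarding $\F_{p^t}$ as a vector space over $\F_p$ multiplies sizes and ranks by $t$, and gives an optimal code of size $t^2$ over $\F_p$. Direct sums of optimal codes are optimal, and every $m\geq m_0$ is a nonnegative integer combination of the coprime numbers $s^2$ and $(s+1)^2$. So there is an optimal code of size $m$ over $\F_p$, and \eqref{eq:state} proves the theorem for the capacities $p^{2mw_e}$.

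In general, assume $d\geq2$ and write $c_e=d^{2mu_e}$. Factor $d$ into primes and decompose $u$ by Lemma \ref{lem:cone}. This writes $c$ as a product of capacities of the form $p^{2mw}$ with a common minimum cut, so their quantum min-cuts multiply to $\QMC(G,c)$. In each factor $w_e$ is a function of $c_e$. Hence the tensor product of the assignments for the factors depends only on valence types, and it gives a flat vector of rank $\QMC(G,c)$.
\end{proof}

\begin{rem}\label{rem:even}
Taking all capacities equal to $N=d^{2m}$ proves Hastings' conjecture. Odd exponents would not do: the $4$-cycle of \cite[Theorem 1.2]{GLW} has a gap for all $N\equiv3\pmod4$, and so for every odd power of $3$.
\end{rem}

For general capacities, we spend a small part of each edge on a code. The values that a vertex receives then usually tell it apart from all other vertices, so that the rest of the network behaves as in Version I. Write $\zeta_v(x,y)=(z_{\inn(v,\sigma)})_\sigma$ for the list of values received by $v$. Call $(x,y)$ \emph{separating} if these lists are pairwise distinct. The following lemma is proved in Appendix \ref{app:sep}.

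\begin{lem}\label{lem:sep}
Suppose that every component of $G$ has an open end and that $w_e\geq1$ for all $e$. If $m\geq\ell$ and $p>(3+|V|^2)\ell m$ is prime, there is an optimal code of size $m$ over $\F_p$ for which a fraction at least $1-|V|^2/p$ of all pairs $(x,y)$ is separating.
\end{lem}

\begin{thm}\label{thm:uniform}
There are $K,\delta>0$, depending only on $G$, such that for all $c$ and $L$,
\[\QMF(G,c,L)\geq(1-Kc_{\min}^{-\delta})\QMC(G,c).\]
\end{thm}

\begin{proof}
A component without open ends contributes a scalar factor. This factor is nonzero when all tensor entries are $1$, hence for generic tensors, so we may discard such components. By enlarging $K$ we may also assume that $\mu=c_{\min}$ is large in terms of $G$.

We first split the capacities. Let $C$ be a minimum cut for $\log c$, and write $\log c=\sum_{w'\in\W}\lambda_{w'}w'$ as in Lemma \ref{lem:cone}. Put
\[\Lambda=\sum_{w'\in\W}\max_ew'_e,\qquad\lambda_0=\frac{\log\mu}{2\Lambda},\qquad w=\sum_{w':\,\lambda_{w'}\geq\lambda_0}w'.\]
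Then $1\leq w_e\leq\Lambda$, since $w_e=0$ would give $\log c_e\leq\lambda_0\Lambda<\log\mu$. Put $m=2\Lambda|E|\geq\ell$ and $\eta=1/(4\Lambda m)$. By Bertrand's postulate there is a prime $p$ with $\mu^\eta/4\leq p\leq\mu^\eta$. Then $N=p^{2m}$ satisfies $\log N\leq\lambda_0$.

Put $\tilde c_e=c_eN^{-w_e}\geq\sqrt\mu$ and $c'_e=\lfloor\tilde c_e\rfloor$. Both $w$ and $\log\tilde c$ are nonnegative combinations of the $w'$ with $\lambda_{w'}>0$. Hence $C$ is a minimum cut for both, and $w_e$ and $c'_e$ are functions of $c_e$. With $k=\MC(G,w)$ it follows that
\begin{equation}\label{eq:split}
N^k\QMC(G,c')\geq(1-\mu^{-1/2})^{|E|}N^k\prod_{e\in C}\tilde c_e=(1-\mu^{-1/2})^{|E|}\QMC(G,c).
\end{equation}

Take a code from Lemma \ref{lem:sep}, and use the subspace $\C^{N^{w_e}}\otimes\C^{c'_e}$ of each edge space. For each valence type $B$ and each possible list $\zeta$ of received values, choose a tensor $\T_{B,\zeta}$ for the capacities $c'$. The code tensor at a vertex is a sum of one term for each $\zeta$. At a vertex of valence type $B$, tensor that term with $\T_{B,\zeta}$. This is a Version II assignment, and \eqref{eq:state} becomes
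\[\alpha=\sum_{x,y}\ket{x,\theta'y}_S\,\ket{y,\theta x}_T\otimes\alpha_{x,y}.\]
Here $\alpha_{x,y}$ is the contraction of $(G,c')$ with the tensor $\T_{B,\zeta_v(x,y)}$ at each vertex $v$ of valence type $B$. If $(x,y)$ is separating, these tensors can be chosen independently. So for a generic choice of the $\T_{B,\zeta}$, all separating pairs have $\rk\alpha_{x,y}=\QMF(G,c')$.

Choose subspaces $U,U'$ of dimension $mk$ on which $\theta,\theta'$ are injective. By averaging, some coset of $U\times U'$ contains at least $(1-|V|^2/p)N^k$ separating pairs. Restrict $(x,y)$ to this coset by a projection on $V_S$ and a projection on $V_T$. This does not increase the rank. On the coset, each of the labels $(x,\theta'y)$ and $(y,\theta x)$ determines $(x,y)$, so the sum is direct. Therefore
\[\QMF(G,c,L)\geq(1-|V|^2/p)\,N^k\QMF(G,c').\]
Now apply Proposition \ref{prop:uniform} to $c'$, whose smallest value is at least $\lfloor\sqrt\mu\rfloor$, and then use \eqref{eq:split}. Each of the three relative losses is bounded by a constant times a negative power of $\mu$, with constant and exponent depending only on $G$.
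\end{proof}

Theorems \ref{thm:first}, \ref{thm:second} and \ref{thm:uniform} together give Theorem \ref{thm:main}.

\section{Entanglement Entropy}\label{sec:entropy}

Let $\MEE(G,c)$ be the largest entanglement entropy between $S$ and $T$ of a normalized vector $\alpha(G,c;\T)$. It is at most $\log\QMC(G,c)$, and a flat vector of rank $\QMC(G,c)$ attains this bound. Theorem \ref{thm:second} provides such vectors in Version II. The generic tensors in Lemma \ref{lem:add} give no control of the Schmidt coefficients, so for Version I we make the construction explicit, at the price of a larger threshold.

\begin{thm}\label{thm:entropy}
$\MEE(G,nc)=\log\QMC(G,nc)$ for every integer $n\geq\Pi^{|E|+2}$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:source} we may assume $\Pi\geq2$. Take $C$, $g$ and $P_1,\dots,P_k$ from Lemma \ref{lem:flow}.

A \emph{thread} is a directed walk in $G$, either closed or joining open ends, together with a dimension. A family of threads defines a tensor network: each passage through an edge contributes a tensor factor to the edge space, and each passage through a vertex contributes an identity matrix to the vertex tensor. The contraction is a product of one maximally entangled pair $\sum_i\ket{ii}$ for each open thread and one trace for each closed thread.

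For each prime $p$, decompose the integral flow $\nu_p(g)$ into unit paths and cycles which follow its direction, and give each of them dimension $p$. Call these the \emph{basic} threads. The product of the dimensions of the basic threads running forward through $e$ is $a_e$, and for those running backward it is $b_e$. At one vertex of each closed basic thread, replace the identity by a unitary of trace $1$. One can take $\operatorname{diag}(e^{i\pi/3},e^{-i\pi/3})$ for $p=2$ and $\operatorname{diag}(1,-1,1,\dots,-1,1)$ for odd $p$.

A \emph{conflict} on $P_j$ is a passage of a basic thread backward through an edge of $P_j$. The product of the dimensions of these conflicts is $M_j=\prod_{e\in P_j}b_e\leq\Pi^{|E|}$. Write $n=r_j+M_jt_j$ with $1\leq r_j\leq M_j$ and $t_j\geq1$. We give $P_j$ two modes.
\begin{itemize}
\item In mode $0$, add a thread of dimension $r_j$ along $P_j$.
\item In mode $1$, add a thread of dimension $t_j$ along $P_j$. For each conflict on $P_j$, also add its own \emph{helper} thread along $P_j$, of the same dimension as the conflict. On the edge of the conflict, delete both the backward passage and the passage of the helper. At each end of that edge which is a vertex, join the two loose ends.
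\end{itemize}
An edge $e\in P_j$ has dimension $r_ja_eb_e$ in mode $0$ and $M_jt_jg_e$ in mode $1$. Give it the direct sum of these two spaces. As in \eqref{eq:slack}, the total dimension is $ng_e\leq nc_e$ if $b_e=1$, and is at most $\Pi^{|E|+1}+nc_e-n/\Pi\leq nc_e$ otherwise. Edges off the paths have dimension $a_eb_e\leq n$.

The tensor at a vertex depends only on the modes of the paths through that vertex. We can therefore assemble these tensors block diagonally, requiring the two edges of each $P_j$ at a vertex to be in the same mode. The contraction is $\sum_\eps\alpha_\eps$, summed over all choices of modes $\eps\in\{0,1\}^k$. The summands have mutually orthogonal supports in $V_S$, and also in $V_T$.

Fix $\eps$. The joins respect the directions of the threads. A helper is cut only once, so any thread containing a join follows a helper from there to an open end. Thus the closed threads are untouched basic threads, and each contributes the factor $1$. The open threads contribute maximally entangled pairs, so $\alpha_\eps$ is flat. Since $b_e=1$ on $C$, no thread crosses $C$ backward. Hence the threads joining $S$ to $T$ correspond exactly to the passages through $C$, and
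\[\rk\alpha_\eps=|g|\prod_{j:\,\eps_j=0}r_j\prod_{j:\,\eps_j=1}M_jt_j.\]
These ranks add up to $|g|n^k=\QMC(G,nc)$.

Finally, $\|\alpha_\eps\|^2$ is the product of the dimensions of the open threads, which is the square root of the product of the dimensions at all open ends. So the common Schmidt coefficient $\|\alpha_\eps\|/\sqrt{\rk\alpha_\eps}$ of $\alpha_\eps$ has the form $s\prod_js_j(\eps_j)$ with positive factors. At one vertex of $P_j$, divide the blocks of mode $i$ by $s_j(i)$. (If $P_j$ is a single edge from $S$ to $T$, then $s_j(0)=s_j(1)$ and nothing is needed.) The total vector is now flat of rank $\QMC(G,nc)$.
\end{proof}

\noindent\textbf{Open questions.} For arbitrary $G$, $c$ and $L$, is $\QMF(G,nc,L)=\QMC(G,nc)$ for some $n$? Theorem \ref{thm:uniform} shows only that the ratio tends to $1$. Also, can $\delta$ in that theorem be taken independent of $G$? By Example \ref{eg:bridge}, a universal value could be at most $2$.

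\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:flow}}\label{app:flow}

Let $\hat G$ be obtained from $G$ by identifying all open ends. Real flows on $G$ are the same as circulations on $\hat G$. The flows with $|\phi_e|\leq\log(nc_e)$ form a polytope. Choose a maximum flow $\phi$ which is an extreme point, and orient the edges so that $\phi_e\geq0$. Call $e$ \emph{saturated} if $\phi_e=\log(nc_e)$.

The unsaturated edges contain no cycle of $\hat G$, since otherwise $\phi$ could be perturbed around that cycle in both directions. Extend them to a maximal forest $\Phi$ of $\hat G$. For $f\notin\Phi$, let $z^f\in\{0,\pm1\}^E$ be the fundamental cycle of $f$, with $z^f_f=1$. Every such $f$ is saturated, so $\phi=\sum_{f\notin\Phi}\log(nc_f)\,z^f$. Equivalently,
\[\exp(\phi_e)=n^{h_e}g_e,\qquad\text{where}\quad h=\sum_{f\notin\Phi}z^f,\quad g_e=\prod_{f\notin\Phi}c_f^{\,z^f_e}.\]
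Here $h$ is an integral flow, $g$ is a rational flow, and $a_eb_e$ divides $\prod_{f\notin\Phi}c_f$. This proves (1). It also gives $b_ec_e\leq\Pi$ for $e\in\Phi$, and the same bound holds for $e\notin\Phi$, where $b_e=1$.

We have $1\leq n^{h_e}g_e\leq nc_e$. Since $a_e<n$ and $b_ec_e<n$, this forces $h_e\in\{0,1\}$, and $g_e\leq c_e$ wherever $h_e=1$. On a saturated edge, $h_e=0$ is impossible because $g_e<n$, so $h_e=1$ and $g_e=c_e$. The edges of $C$ are saturated and directed from $\bar S$ to $\bar T$, which proves (3). Thus $h$ is a $0/1$ flow of value $k$. Its support contains $k$ edge disjoint directed paths from $S$ to $T$, and these satisfy (2). \qed

\subsection{Proof of Lemma \ref{lem:hall}}\label{app:hall}

Let $\xi_1,\dots,\xi_n$ be independent and uniform in $[0,1]$. The \emph{leading index} of a nonzero vector is the index $j$ in its support with the largest $\xi_j$. For a subspace $U$, let $\varphi_U(j)$ be the probability that $j$ is the leading index of some vector of $U$. (This is the Shapley value of $j$ for the rank function of the matroid defined by $U$.) By Gaussian elimination $U$ has exactly $\dim U$ leading indices whenever the $\xi_j$ are distinct, so
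\[\sum_j\varphi_U(j)=\dim U.\]

Put $W=\sum_iQ_iU$. Fix $j$, and choose $Q_i$ with a $1$ in position $(\pi(j),j)$. This matrix moves coordinates along a partially defined injection $f$ with $f(j)=\pi(j)$, and discards the coordinates outside the domain of $f$. Set $\xi'_{f(l)}=\xi_l$ for $l$ in the domain of $f$, and choose the remaining $\xi'_l$ independently and uniformly. Then $\xi'$ has the same distribution as $\xi$. If $u\in U$ has leading index $j$ for $\xi$, then $Q_iu\in W$ has leading index $\pi(j)$ for $\xi'$. Hence $\varphi_W(\pi(j))\geq\varphi_U(j)$. Summing over $j$ gives $\dim W\geq\dim U$. \qed

\subsection{Proof of Lemma \ref{lem:sep}}\label{app:sep}

For each vertex $v$ put $\gamma(v)=\inn(v,(1,1))$. Fix distinct vertices $v,v'$. Since every component has an open end and every edge carries arcs in both directions, there is a directed walk $\gamma_0,\dots,\gamma_t$ with $\gamma_0\in S^+\cup T^+$, $\gamma_t=\gamma(v)$ and $t\leq|V|$, in which consecutive arcs meet at vertices. The hypotheses also give $|V|\leq|E|<\ell\leq m$, so we can choose distinct standard basis vectors $u_0,\dots,u_t$ of $\F_p^m$.

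For $1\leq i\leq t$ choose $\kappa_i$ with $Q_{\kappa_i}\ket{\gamma_{i-1}}=\ket{\gamma_i}$, and consider the code
\[X_\kappa=\sum_{i:\,\kappa_i=\kappa}\ket{u_i}\bra{u_{i-1}}.\]
For this code $\sum_\kappa Q_\kappa\otimes X_\kappa$ is nilpotent, so $H$ is invertible, and
\[H^{-1}\bigl(\ket{\gamma_0}\otimes\ket{u_0}\bigr)=\sum_{i=0}^t\ket{\gamma_i}\otimes\ket{u_i}.\]
In column $(\gamma_0,u_0)$ of $H^{-1}$, the entry in row $(\gamma(v),u_t)$ is therefore $1$, and the entry in row $(\gamma(v'),u_t)$ is $0$. So the difference of the corresponding two entries of the adjugate of $H$ is a nonzero polynomial $\Delta_{v,v'}$ in $X$, of degree at most $\ell m$.

The product of $\Delta$ from Proposition \ref{prop:code} and all the $\Delta_{v,v'}$ has degree less than $p$, so it is nonzero at some code over $\F_p$. This code is optimal. For each pair $v\neq v'$, the difference $z_{\gamma(v)}-z_{\gamma(v')}$ is a nonzero linear function of $(x,y)$, so it vanishes on a fraction at most $1/p$ of all pairs $(x,y)$. A union bound over $v,v'$ completes the proof. \qed

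\end{document}
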